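\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Canonical key formula for arbitrary line bundles\\ on abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We prove a canonical and isometric key formula for every line bundle $L$ on every abelian scheme $\pi:A\to S$. The bundle need not be symmetric, ample or non-degenerate, and $\pi$ need not be projective. Write $\lambda=\det R\pi_*$, and let $\chi$ be the Euler characteristic of $L$, $e$ the zero section and $\omega$ the Hodge line bundle. We show that (i) the least power of
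\[
\lambda(L)^{9}\otimes\lambda(L^{2}\otimes[-1]^*L^{-1})^{-1}\otimes\omega^{4\chi}\otimes(e^*L)^{-8\chi}
\]
which can be trivialized compatibly with all base changes is $\gcd(3,\chi)$, and (ii) every such trivialization is an isometry for the Quillen metrics. In particular, the undetermined exponent $m(g,d)$ in Tang's arithmetic key formula can be taken to be $12$, which is the best uniform value.

\section{Introduction}

Let $\pi:A\to S$ be an abelian scheme of relative dimension $g\geq1$ with zero section $e$, and put $\omega=\det e^*\Omega_{A/S}$. For a perfect complex $F$ on $A$, let $\lambda(F)$ and $\chi(F)$ be the determinant and the rank of $R\pi_*F$. If $L$ is a line bundle on $A$ with $\chi(L)=\chi$, we call $(A/S,L)$ a \emph{pair of type $(g,\chi)$} and set
\[
\Delta(L)=\lambda(L)^{2}\otimes\omega^{\chi}.
\]
A trivialization defined for all pairs in a given class is \emph{canonical} if it is compatible with isomorphisms of pairs and with arbitrary base change.

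Suppose first that $L$ is symmetric, rigidified along $e$ and relatively ample, so that $\chi$ is the rank $d$ of $\pi_*L$. The key formula of Moret-Bailly \cite{MB} says that $\Delta(L)$ is torsion. Faltings and Chai showed that it is killed by $4d^3$ \cite[I.5.1]{FC}. Kouvidakis \cite{Kou} obtained the exponent $12$ over $\C$. Polishchuk \cite{Pol} found a bound depending only on $g$ in general, and noted that his bounds hold canonically and extend to non-degenerate symmetric bundles. Maillot and R\"ossler \cite{MR} proved that $12$ is the best uniform exponent over bases which are quasi-projective over a noetherian ring.

There is also a metric side to the formula. On a complex pair, \emph{admissible metrics} are a translation invariant K\"ahler metric on $A$ and a hermitian metric on $L$ with translation invariant curvature. They induce a metric on $\omega$ and a Quillen metric on $\lambda(L)$, which we normalize as in \cite{GS}. Extending Moret-Bailly's work on $d=1$ \cite{MB1}, Tang proved the following \cite[Theorem 1.3]{Ta}.

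\begin{thm}[Tang]\label{tang}
Consider symmetric, rigidified, relatively ample line bundles on projective abelian schemes over locally noetherian bases.

(i). $\Delta(L)^{12}$ has a canonical trivialization.

(ii). For some integer $m=m(g,d)>0$ and a specific choice of admissible metrics, $\Delta(L)^m$ has a canonical isometric trivialization over bases with smooth separated generic fibre.
\end{thm}

No bound for $m$ is obtained there; see the final remark of \cite{Ta}. More recently, Eriksson and Freixas i Montplet \cite{EF} derived a canonical key formula for locally projective abelian schemes from their Deligne--Riemann--Roch isomorphism. It is an isomorphism of $\Q$-line bundles, so it does not control the exponent. Two questions remain.

\medskip
\textbf{Question A:} Can one take $m=12$ in Theorem~\ref{tang} (ii)?

\textbf{Question B:} Is there a canonical isometric formula, with an absolute exponent, when all hypotheses on $A/S$ and $L$ are dropped?
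\medskip

We answer both in the affirmative. Without symmetry $\Delta(L)$ need not be torsion, so a correction is required. For any pair put
\[
L^\sharp=L^{2}\otimes[-1]^*L^{-1},\qquad
\Gamma(L)=\lambda(L)^{9}\otimes\lambda(L^\sharp)^{-1}\otimes\omega^{4\chi}\otimes(e^*L)^{-8\chi}.
\]
If $L$ is symmetric and rigidified, then $L^\sharp=L$ and $\Gamma(L)=\Delta(L)^4$ canonically. Our main result reads as follows.

\begin{thm}\label{main}
Fix integers $g\geq1$, $m\geq1$ and $\chi\in\Z$, and consider all pairs of type $(g,\chi)$ over arbitrary schemes.

(i). $\Gamma(L)^m$ has a canonical trivialization if and only if $\gcd(3,\chi)$ divides $m$.

(ii). Every canonical trivialization of $\Gamma(L)^m$ has norm $1$ at every complex point of the base, for every choice of admissible metrics.

(iii). Over an integral base of generic characteristic zero, two canonical trivializations of $\Gamma(L)^m$ differ at most by a sign.
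\end{thm}

\begin{cor}\label{sym}
For symmetric rigidified line bundles on arbitrary abelian schemes there is a canonical isomorphism
\[
\lambda(L)^{24}\cong\omega^{-12\chi}
\]
which is an isometry for all admissible metrics such that the rigidification has norm $1$. If $3\nmid\chi$, there is such an isomorphism $\lambda(L)^{8}\cong\omega^{-4\chi}$. In particular, Theorem~\ref{tang} (ii) holds with $m=4\gcd(3,d)$.
\end{cor}

The value $4\gcd(3,d)$ is optimal for every $g$ and every odd $d$ (Section~\ref{sharp}). We do not claim this for even $d$, and we do not treat semi-abelian degenerations.

The moduli schemes used in \cite{Ta} are not available in our generality, because an abelian scheme need not be projective even locally on the base \cite{Ra}. Instead we prove in Section 2 a canonical Adams--Riemann--Roch formula for $\lambda$ on any abelian scheme. (For smooth projective morphisms with $2$ invertible, compare R\"ossler \cite{Ro}.) The idea is that $[n]_*$ is polynomial in $n$, as in Beauville's work on Chow groups \cite{Be}, so that Riemann--Roch for $[0]=e\circ\pi$ can be interpolated from the finite morphisms $[n]$. Section 3 deduces (i), adapting computations of \cite{MR} and \cite{FC}. Section 4 proves (ii) and (iii) by arithmetic Riemann--Roch and a rigidity statement for functions of complex pairs.

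\section{Canonical identities for the determinant of cohomology}

\subsection{Universal objects}

In this section $\mathcal X$ is an essentially small category fibred in groupoids over the affine schemes of finite type over $\Z$. We assume that each object $\xi$, with base $S_\xi$, carries an abelian scheme $A_\xi/S_\xi$ of relative dimension $g$, compatibly with base change. We usually omit $\xi$.

Let $Y$ be a flat proper $S$-scheme attached to each $\xi$ compatibly with base change. A \emph{universal} perfect complex on $Y$ is an object of the stable $\infty$-category $\lim_\xi\mathrm{Perf}(Y_\xi)$, and $\bK(Y)$ denotes the Grothendieck ring of this category. All functors are derived, and all ranks are assumed constant. Direct images along $S$-morphisms of finite Tor-dimension preserve universal complexes, by Tor-independent base change.

Let $\bP$ be the group of isomorphism classes of universal line bundles on $S$, written additively. Thus \emph{vanishing in $\bP$ means having a trivialization compatible with all morphisms of $\mathcal X$}, and $\lambda:\bK(A)\to\bP$ is a homomorphism. We write $\bP[1/k]=\bP\otimes\Z[1/k]$.

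We also use the $K$-theory space $K(Y_\xi)$ of perfect complexes \cite{TT}. Exterior powers extend to polynomial functors on perfect complexes, compatibly with pull-back and with the formula for a direct sum \cite[\S2]{BGMN}. Substitute them in the $k$-th Newton polynomial, using $\oplus$, $\otimes$ and the shift for sum, product and sign. This gives a polynomial functor $\Psi^k$. By \cite[Theorem 1.1]{BGMN}, the $K$-theory space of small idempotent-complete stable $\infty$-categories is functorial for polynomial functors, compatibly with the map from objects to $K$-theory. Hence $\Psi^k$ acts on $K(Y_\xi)$ naturally in $\xi$, and it induces a map $\psi^k$ on $\bK(Y)$. This map is additive by the direct sum formula. It commutes with pull-back and is the usual Adams operation on vector bundles.

By a \emph{natural map on $K(Y)$} we mean a map, natural in $\xi$, from $K(Y_\xi)$ to the groupoid of line bundles on $S_\xi$ which sends $0$ to $\cO$. Both $\lambda$ and $\lambda\circ\Psi^k$ are natural maps on $K(A)$.

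\begin{lem}\label{rankdet}
If $\Phi$ is a natural map on $K(S)$ and $V$ is a universal complex on $S$, then $\Phi(V)\in\bP$ depends only on $\rk V$ and on $\det V\in\bP$.
\end{lem}
\begin{proof}
For a local ring $R$ we have $K_0(R)=\Z$ and $K_1(R)=R^\times$. So $(\rk,\det)$ identifies the Zariski stack associated with the fundamental groupoid of $K(S)$ with the stack of graded line bundles (cf.\ \cite[\S4]{De}). Since line bundles form a stack, $\Phi$ factors through $(\rk,\det)$.
\end{proof}

In computing $\Phi(V)$ we may therefore replace $V$ by a sum of shifted line bundles. For example, $\det(V\otimes V')=\rk V'\cdot\det V+\rk V\cdot\det V'$ in $\bP$. We shall use this with the projection and K\"unneth formulas.

\subsection{Nilpotence}

\begin{lem}\label{local}
Let $X/S$ be an abelian scheme of relative dimension $n$ over a noetherian scheme, and let $E_0,\dots,E_n$ be vector bundles on $X$. Then $\prod_i([E_i]-\rk E_i)$ vanishes in $K_0(X)$ \'etale locally on $S$.
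\end{lem}
\begin{proof}
By passage to the limit we may take $S$ strictly henselian, with closed fibre $X_0$. The rational points of $X_0$ are dense and lift to sections. Translating an affine open subset by a suitable section, we see that every finite subset of $X_0$ lies in an affine open subset of $X$. So each $E_i$ is trivial near any given finite subset of $X_0$.

Choose inductively open sets $U_i\subset X$ trivializing $E_i$ and containing the generic points of $X_0\setminus(U_0\cup\dots\cup U_{i-1})$. For dimension reasons $U_0,\dots,U_n$ cover $X_0$, hence they cover $X$ by properness. By the localization sequence \cite[\S5]{TT}, the $i$-th factor lifts to $K_0$ with supports in $X\setminus U_i$. The product thus has empty support.
\end{proof}

Let $\mathcal T$ be a universal complex on $A\times_SA$. We call the operator $T=p_{2*}(\mathcal T\otimes p_1^*(-))$ \emph{locally null} if the class of $\mathcal T$ in $K_0(A\times_SA)$ vanishes \'etale locally on $S$, for every $\xi$. The next lemma turns local vanishing into canonical trivializations.

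\begin{lem}\label{null}
If $T_1,T_2$ are locally null, $\Phi$ is a natural map on $K(A)$ and $F$ is a universal complex on $A$, then $\Phi(T_2T_1F)=0$ in $\bP$.
\end{lem}
\begin{proof}
Consider an object $\xi$ over which both kernels have class zero. Then $T_1$ and $T_2$ act as zero on $K_0(A_\xi)$ and $K_1(A_\xi)$. Choose a path $\gamma$ from $T_1F$ to $0$ in $K(A_\xi)$. Two choices differ by an element of $K_1(A_\xi)$, so the homotopy class of $T_2\gamma$ does not depend on $\gamma$. Thus $\Phi(T_2\gamma)$ is a trivialization of $\Phi(T_2T_1F)$ independent of all choices. The pull-back of such a path is again such a path, so these trivializations are compatible with morphisms. The objects $\xi$ considered are stable under base change and cover every object in the \'etale topology. We conclude by descent.
\end{proof}

Let $I\subset\bK(A)$ be the ideal generated by the classes $[E]-\rk E$ of universal vector bundles. By Lemma~\ref{local}, tensoring with a complex representing a product of $g+1$ such classes is locally null. Hence
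\begin{equation}\label{nil}
\lambda(I^{2g+2})=0.
\end{equation}
As a first application we obtain, for arbitrary $L$, a form of the isogeny formula of Moret-Bailly \cite[VIII.1.1.3]{MB} and Polishchuk \cite[Theorem 1.1]{Pol}.

\begin{lem}\label{isog}
Let $\alpha:A\to A$ be an isogeny of degree $r$, given compatibly for all $\xi$, and put $\delta_\alpha=\det\pi_*\cO_{\ker\alpha}$. Then $2\delta_\alpha=0$ in $\bP$, and every universal line bundle $L$ satisfies
\[
\lambda(\alpha^*L)=r\lambda(L)+\chi(L)\delta_\alpha\quad\text{in }\bP[1/r].
\]
\end{lem}
\begin{proof}
The relative dualizing sheaf of $\alpha$ is $\pi^*\omega\otimes\alpha^*\pi^*\omega^{-1}=\cO$. So $\alpha_*\cO$ is canonically self-dual, and restriction to $e$ gives $2\delta_\alpha=0$.

Put $y=[\alpha_*\cO]-[\pi^*\pi_*\cO_{\ker\alpha}]$. As $\alpha$ is a torsor under $\ker\alpha$, we have $\alpha^*y=0$, so $[\alpha_*\cO]\,y=\alpha_*\alpha^*y=0$. Therefore
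\[
r^{2g+2}y=(r-[\alpha_*\cO])^{2g+2}y\in I^{2g+2}.
\]
By \eqref{nil}, $\lambda(L\cdot y)=0$ in $\bP[1/r]$. This is the asserted formula.
\end{proof}

\subsection{An Adams--Riemann--Roch formula}

Let $\theta^k$ be Bott's class. It is multiplicative on exact sequences of vector bundles and equals $1+M+\dots+M^{k-1}$ on a line bundle $M$. We need the following case of \cite[Theorem 4.5]{Ko}. The existence of equivariant locally free resolutions, which is assumed there, holds in this case by \cite{Th}.

\begin{thm}[K\"ock]\label{koeck}
Let $G$ be a product of general linear groups over $\Z$, acting on a quasi-affine scheme $H$ of finite type over $\Z$. Let $f:Y\to H$ be an equivariant finite flat local complete intersection morphism. Let $i:Y\to\mathbb P=\mathbb P(f_*\cO)$ be the canonical embedding, with conormal bundle $\mathcal C$. For any equivariant line bundle $M$ on $Y$,
\[
\psi^k(f_*M)=f_*\big(\theta^k(\mathcal C)\,\theta^k(i^*\Omega_{\mathbb P/H})^{-1}M^k\big)
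\]
in equivariant $K_0$ with $k$ inverted, modulo any power of the ideal of rank zero classes on $H$. The inverse exists modulo any such power.
\end{thm}

\begin{prop}\label{arr}
For every universal line bundle $L$ on $A$ and every $k\geq1$,
\[
\lambda(L^k)=k^{g+1}\lambda(L)+k^{g-1}\tbinom k2\chi(L)\,\omega\quad\text{in }\bP[1/k].
\]
\end{prop}
\begin{proof}
Define a homomorphism $D:\bK(A)\to\bP[1/k]$ by
\[
D(x)=\lambda(\psi^kx)-k^{g+1}\lambda(x)-k^{g-1}\tbinom k2\chi(x)\,\omega .
\]
We must show that $D(L)=0$.

\emph{Step 1: $D([n]_*L)=D(L)$ for $n\geq1$.} Put $r=n^{2g}$. Let $H$ classify a commutative unital algebra structure on $\cO^r$ which is a relative local complete intersection, together with an invertible module structure on a second copy of $\cO^r$. It is open in an affine scheme of finite type over $\Z$, and $G=\mathrm{GL}_r\times\mathrm{GL}_r$ acts on it. The data $([n]_*\cO,[n]_*L)$ define a map $A\to[H/G]$, naturally in $\xi$.

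Pull back the identity of Theorem~\ref{koeck} along this map, so that $f$ becomes $[n]$. Writing $\Omega=\Omega_{A/S}=[n]^*\Omega_{A/S}$, we have exact sequences
\[
0\to\mathcal C\to i^*\Omega_{\mathbb P/S}\to\Omega\to0,\qquad
0\to\Omega\to i^*\Omega_{\mathbb P/S}\to i^*\Omega_{\mathbb P/A}\to0 .
\]
The class $\theta^k(\Omega)$ is congruent to $k^g$ modulo $[n]^*I$. So it is invertible in the quotient of $\bK(A)[1/k]$ by the ideal generated by $[n]^*I^{2g+2}$, and $\theta^k(\mathcal C)=\theta^k(i^*\Omega_{\mathbb P/A})$ in that quotient. Hence $\psi^k([n]_*L)\equiv[n]_*(L^k)$ modulo $I^{2g+2}[1/k]$. Now use \eqref{nil} and $\pi\circ[n]=\pi$.

\emph{Step 2: $D(e_*V)=0$ for every universal complex $V$ on $S$.} By Lemma~\ref{rankdet} and additivity we may assume that $V$ is a line bundle. We deform to the normal cone. The blow-up $X$ of $A\times\mathbb P^1$ along $e(S)\times\infty$ is smooth and proper over $S$, and its formation commutes with base change. Its fibre over $0$ is $A$. Its fibre over $\infty$ is a sum of divisors $X'+X''$, where $p:X'\to S$ is the projective completion of the normal bundle of $e$, with zero section $s$. The section $e$ extends to an embedding $j:\mathbb P^1_S\to X$ which misses $X''$ and meets $A$ and $X'$ transversally along $e$ and $s$.

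Put $y=\psi^k(j_*V)$, with $V$ pulled back to $\mathbb P^1_S$. Its restriction to $X''$ is zero, so $y\cdot\cO(-X'')=y$. Since $\cO(-A)\cong\cO(-X'-X'')$, we get $y(1-\cO(-A))=y(1-\cO(-X'))$. Pushing forward to $S$ gives
\[
\pi_*\psi^k(e_*V)=p_*\psi^k(s_*V).
\]
On $X'$ the Koszul resolution gives $s_*\cO=\sum(-1)^i\bigwedge^i\mathcal H$, where $\mathcal H$ has rank $g$ and $s^*\mathcal H=e^*\Omega$. The operation $\psi^k$ multiplies this class by $\theta^k(\mathcal H)$. Therefore $\pi_*\psi^k(e_*V)=V^k\,\theta^k(e^*\Omega)$, whose determinant is $k^{g+1}V+k^{g-1}\binom k2\omega$, as required.

\emph{Step 3: interpolation.} Put $c_j=(-1)^j\binom{3g+1}j$, and let $T$ be the operator $\sum_{j\geq0}c_j[j]_*$, the signs being realized by shifts. We claim that $T$ is locally null.

The dual abelian scheme $A^\vee$ exists \cite[I.1]{FC}. The direct image on $A$ of the Poincar\'e bundle $\mathcal P$ is $e_*\cO[-g]$, up to a line bundle on $S$ \cite[\S1]{La}; we may trivialize that bundle locally. Let $q:A\times A\times A^\vee\to A\times A$ be the projection and let $\mathcal P_1,\mathcal P_2$ be the two pull-backs of $\mathcal P$. Flat base change along $(x,y)\mapsto y-jx$ shows that the structure sheaf of the graph of $[j]$ is $q_*(\mathcal P_2\otimes\mathcal P_1^{-j})[g]$. So the kernel of $T$ has class
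\[
(-1)^gq_*\big(\mathcal P_2\,(1-\mathcal P_1^{-1})^{3g+1}\big),
\]
and the claim follows from Lemma~\ref{local}.

Lemma~\ref{null}, applied to $\lambda$ and $\lambda\circ\Psi^k$, and the equality $\chi(T^2L)=0$ now give $D(T^2L)=0$. On the other hand $T^2L=\sum c_ic_j[ij]_*L$ in $\bK(A)$, and $[0]_*L=e_*\pi_*L$. By Steps 1 and 2,
\[
D(T^2L)=\Big(\sum_{j\geq1}c_j\Big)^2D(L)=D(L).\qedhere
\]
\end{proof}

\section{The canonical trivialization of $\Gamma(L)^{\gcd(3,\chi)}$}

\subsection{Existence}

Twisting $L$ by a line bundle from $S$ twists $L^\sharp$ by the same bundle. By the projection formula this does not change $\Gamma(L)$. Replacing $L$ by $L\otimes\pi^*e^*L^{-1}$, we may thus restrict to rigidified pairs. Over an affine base, a pair or an isomorphism of pairs descends to a finitely generated subring. So a canonical trivialization over affine bases of finite type over $\Z$ extends uniquely to all affine bases, and then to all schemes by gluing.

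Let $\mathcal X_1$ be the category of rigidified pairs of type $(g,\chi)$ over affine bases of finite type. We have to show that $\gcd(3,\chi)\Gamma=0$ in its group $\bP$. It suffices to do so in $\bP[1/\ell]$ for $\ell=2$ and $\ell=3$. Isomorphisms of rigidified line bundles are unique, so all consequences of the theorem of the cube used below are canonical.

Let $\mathcal X_\ell$ classify a rigidified pair together with a point $N\in A^\vee(S)$ such that $N^\ell=L\otimes[-1]^*L^{-1}$. The forgetful map $\mathcal X_\ell\to\mathcal X_1$ is finite locally free of degree $\ell^{2g}$. Taking norms shows that it induces an injection on $\bP[1/\ell]$. So we may work over $\mathcal X_\ell$.

Put $f(j)=\lambda(L\otimes N^j)$. This is the pull-back of the line bundle $\det Rp_{2*}(p_1^*L\otimes\mathcal P)$ on $A^\vee$ by the $j$-th multiple of the section $N$. The theorem of the cube therefore gives $a,b\in\bP$ with
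\[
f(j)=f(0)+ja+\tbinom j2b\qquad(j\in\Z).
\]
Since $L\otimes N^{-\ell}=[-1]^*L$ and $L\otimes N^\ell=L^\sharp$, we have
\begin{equation}\label{f}
f(-\ell)=f(0),\qquad \Gamma=9f(0)-f(\ell)+4\chi\omega .
\end{equation}
We shall also use the following consequence of the theorem of the cube. If an integer matrix $\alpha=(\alpha_{ij})$ of size $r$ has pairwise orthogonal columns, then for every rigidified $M$ we have on $A^r$
\begin{equation}\label{orth}
\alpha^*(M^{\boxtimes r})=M_1\boxtimes\dots\boxtimes M_r,\qquad M_j=\bigotimes_i[\alpha_{ij}]^*M .
\end{equation}
Indeed, the mixed term for $j<j'$ is a power of the biextension of $M$ with exponent $\sum_i\alpha_{ij}\alpha_{ij'}=0$.

\medskip
\emph{The case $\ell=2$.} We compute in $\bP[1/2]$. By \eqref{f}, $2a=3b$. Hence $f(2)=f(0)+4b$ and $f(-1)=f(0)-b/2$, so that
\[
\Gamma=8f(-1)+4\chi\omega=4\Delta(M),\qquad M=L\otimes N^{-1}.
\]
The bundle $M$ is symmetric, so $[2]^*M=M^4$. Lemma~\ref{isog} and Proposition~\ref{arr} give
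\[
4^g\lambda(M)=4^{g+1}\lambda(M)+6\cdot4^{g-1}\chi\omega ,
\]
that is, $3\Delta(M)=0$.

The isogeny $(x,y)\mapsto(x+y,x-y)$ of $A^2$ has degree $4^g$. By \eqref{orth} it pulls $M\boxtimes M$ back to $M^2\boxtimes M^2$. The same two results and the K\"unneth formula give
\[
4^g\cdot2\chi\lambda(M)=2\cdot2^g\chi\,\big(2^{g+1}\lambda(M)+2^{g-1}\chi\omega\big),
\]
that is, $\chi\Delta(M)=0$. Thus $\gcd(3,\chi)\Gamma=0$ in $\bP[1/2]$.

\medskip
\emph{The case $\ell=3$.} We compute in $\bP[1/3]$. Now \eqref{f} gives $a=2b$. Hence $f(3)=f(0)+9b$ and $f(-1)=f(0)-b$, so that
\[
\Gamma=9f(-1)-f(0)+4\chi\omega .
\]
Put $M=L\otimes N^{-1}$ again. Then $[3]^*L=L^6\otimes[-1]^*L^3=M^9$. Lemma~\ref{isog} and Proposition~\ref{arr} give
\[
9^gf(0)+\chi\delta_{[3]}=9^g\big(9f(-1)+4\chi\omega\big),
\]
that is, $9^g\Gamma=\chi\delta_{[3]}$. So $2\Gamma=0$, and $\Gamma=0$ if $\chi$ is even.

For odd $\chi$ we use a $4\times4$ matrix, as Faltings and Chai do. Let
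\[
\alpha=\begin{pmatrix}0&1&1&1\\1&0&-1&1\\1&1&0&-1\\1&-1&1&0\end{pmatrix},\qquad {}^t\alpha\,\alpha=3 .
\]
Its elementary divisors divide $3$ and have product $9$. So its kernel on $A^4$ is isomorphic to $A[3]^2$, its degree is $3^{4g}$, and $\delta_\alpha=2\cdot9^g\delta_{[3]}=0$. By \eqref{orth}, $\alpha^*(L^{\boxtimes4})=L^3\boxtimes M^3\boxtimes M^3\boxtimes M^3$. Therefore
\[
3^{4g}\cdot4\chi^3f(0)=(3^g\chi)^3\cdot3^g\big(3f(0)+9f(-1)+4\chi\omega\big),
\]
that is, $\chi^3\Gamma=0$. Together with $2\Gamma=0$ this gives $\Gamma=0$ in $\bP[1/3]$ for odd $\chi$ too. The existence statement of Theorem~\ref{main} (i) is proved.

\subsection{Sharpness}\label{sharp}

As in \cite{MR}, we use elliptic curves with extra automorphisms. On a complex elliptic curve $E$, the bundle $M=\cO(e)\otimes\omega_E$ is symmetric and canonically rigidified. We have $\lambda(\cO)=\omega_E$ and $\cO(re)/\cO((r-1)e)=\omega_E^{-r}$. Hence
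\[
\Delta(M^r)\cong\omega_E^{\,r^2+2}\qquad(r\in\Z),
\]
equivariantly for $\mathrm{Aut}(E)$ (cf.\ \cite[Proposition 5.1]{Pol}).

The bundle $L=M^\chi\boxtimes M^{\boxtimes(g-1)}$ on $E^g$ has type $(g,\chi)$. An automorphism of the first factor which acts on $\omega_E$ by $\zeta$ acts on $\Delta(L)$ by $\zeta^{\chi^2+2}$, and it must fix any canonical trivialization. If $3\mid\chi$, take $\zeta$ of order $3$. A canonical trivialization of $\Gamma^m=\Delta^{4m}$ then forces $3\mid m$, which completes the proof of Theorem~\ref{main} (i). For odd $d=\chi>0$, taking also $\zeta$ of order $4$ shows that the exponent $4\gcd(3,d)$ in Corollary~\ref{sym} cannot be lowered.

\section{The norm of a canonical trivialization}

\subsection{Arithmetic Riemann--Roch}

Fix a canonical trivialization $\tau$ of $\Gamma^m$. The admissible metric on $L$ is unique up to a constant factor, and this factor does not affect the metric on $\Gamma(L)$. So we rigidify $L$ and give the rigidification norm $1$. This metric varies smoothly in families and is respected by rigidified isomorphisms.

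\begin{lem}\label{unit}
Let $(A/S,L)$ be a rigidified pair, with $S$ regular, flat and quasi-projective over $\Z$. Choose a smooth conjugation invariant hermitian metric on $\mathrm{Lie}(A/S)$. Then $\|\tau\|^n=|u|$ on $S(\C)$ for some $n\geq1$ and some $u\in\cO(S)^\times$.
\end{lem}
\begin{proof}
Since $S$ is normal, $\pi$ is projective \cite[XI.1.4]{Ra}. The metric on $T_\pi=\pi^*\mathrm{Lie}(A/S)$ is K\"ahler on the fibres. In this situation the arithmetic Riemann--Roch theorem \cite[Theorem 7]{GS} states that
\[
\widehat c_1(\lambda(\overline L))=\pi_*\Big(\widehat{\mathrm{ch}}(\overline L)\widehat{\mathrm{Td}}(\overline T_\pi)-a\big(\mathrm{ch}(L)\mathrm{Td}(T_\pi)R(T_\pi)\big)\Big)^{(1)}
\]
in $\widehat{\mathrm{Pic}}(S)_\Q$. The $R$-genus vanishes on the fibres, so the second term contributes nothing. The projection formula leaves
\[
\widehat c_1(\lambda(\overline L))=\frac{\pi_*\big(\widehat c_1(\overline L)^{g+1}\big)}{(g+1)!}-\frac\chi2\,\widehat c_1(\overline\omega).
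\]
Write $\widehat c_1(\overline L)=x+y$ with $[-1]^*x=x$ and $[-1]^*y=-y$. Then $[2]^*x=4x$, $[2]^*y=2y$ and $\widehat c_1(\overline L^\sharp)=x+3y$. As $\pi_*[2]^*=4^g\pi_*$, the class $\pi_*(x^{g+1-j}y^j)$ vanishes unless $j=2$. Hence $\pi_*(x+3y)^{g+1}=9\pi_*(x+y)^{g+1}$, and $\Gamma(\overline L)$ is torsion in $\widehat{\mathrm{Pic}}(S)$. Dividing a power of $\tau$ by a section of norm $1$ gives $u$.
\end{proof}

By spreading out, any pair over a smooth quasi-projective complex variety comes by base change from such an $S$. We can arrange that $S(\C)$ has neither real nor isolated points. By the lemma, $\log\|\tau\|$ is real analytic on $S(\C)$ for every metric on $\mathrm{Lie}(A/S)$. So it is unchanged when that metric is modified near a point and its conjugate. It follows that $\nu(A,L)=\log\|\tau\|$ depends only on the isomorphism class of the complex pair $(A,L)$. It has the following property.

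\begin{itemize}
\item[$(*)$] For every pair over a connected smooth quasi-projective complex variety $Z$, the function induced by $\nu$ on $Z(\C)$ is of the form $\phi\circ u$, with $u\in\cO(Z)^\times$ and $\phi:\C^\times\to\C$ continuous.
\end{itemize}

\subsection{A rigidity statement}

A complex pair determines the lattice $\Lambda=H_1(A,\Z)$, the alternating form $Q=c_1(L)$ on $\Lambda$, and a possibly degenerate hermitian form with imaginary part $Q$. When this form is not definite, the pairs with given invariants need not lie in a single algebraic family. We connect them by chains of families.

\begin{prop}\label{rigid}
Let $\nu$ be a function on isomorphism classes of complex pairs of type $(g,\chi)$ which satisfies $(*)$. Then $\nu$ depends only on the isomorphism class of $(\Lambda,Q)$ and on the signature of the hermitian form.
\end{prop}
\begin{proof}
Applying $(*)$ with $Z=A^\vee$ shows that $\nu$ depends only on $A$ and $c_1(L)$. Fix $(\Lambda,Q)$ and the signature, and put $V=\Lambda\otimes\Q$. We regard $\nu$ as a function of a polarizable complex structure $J$ on $V_\R$ which preserves $Q$ and has the given signature. Call $J$ \emph{rational} if $JV=V$. A rational complex structure is automatically polarizable, and makes $V$ a hermitian space over $\Q(i)$.

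\emph{Step 1: two kinds of families.} First, if $(A,L)$ is a product with a one-dimensional factor $E$, then $\nu$ does not depend on $E$. Indeed, on the space of smooth curves $y^2=x^3+ax+b$ every unit is a constant times a power of the discriminant, and every $E$ has an equation of discriminant $1$.

Next, let $V=W\oplus W'$ be a $Q$-orthogonal decomposition. Fix a polarizable complex structure on $W'_\R$ preserving $Q$, and a rational symplectic form $Q_0$ on $W$. Let $\mathcal D$ be the set of complex structures on $W_\R$ which preserve $Q$ and are polarized by $Q_0$. Suppose that one of them gives the required signature on $V$.

Write $Q|_W=Q_0(\beta\,\cdot,\cdot)$. Then $\beta$ is self-adjoint for a positive definite form, so $F=\Q[\beta]$ is a product of totally real fields. The set $\mathcal D$ consists of the $F$-linear complex structures polarized by $Q_0$. It is the product of Siegel spaces attached to the group $\Sp_F(W)$. Its quotient by a small congruence subgroup is a product of Hilbert--Siegel modular varieties, and carries an algebraic pair with the corresponding fibres. We have the following facts.
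\begin{itemize}
\item[(a)] $\nu$ is continuous on $\mathcal D$, by $(*)$.
\item[(b)] Rational structures are dense in $\mathcal D$. A symplectic basis over each factor of $F$ provides one, and $\Sp_F(W)$ is dense in its group of real points.
\item[(c)] If $F$ is a field and $\dim_\Q W\geq4$, then $\nu$ is constant on $\mathcal D$. In this case the modular variety has only constant regular functions, by Koecher's principle.
\end{itemize}
By (a) and (b) with $W=V$, it suffices to prove that $\nu$ is constant on rational structures.

\emph{Step 2: splitting off the radical.} Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is the radical of $Q$, and put $V_i=\Lambda_i\otimes\Q$. For $\kappa\in\Hom(V_1,V_0)$, the map $u_\kappa(v_0,v_1)=(v_0+\kappa v_1,v_1)$ preserves $Q$. A rational $J$ preserves $V_0$ and some complement of it. So it is the conjugate of a rational structure $J_0\oplus J_1$ by some $u_\kappa$. We claim that $\nu(J)=\nu(J_0\oplus J_1)$.

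Decompose $V_0$ and $V_1$ into mutually orthogonal $\Q(i)$-lines for $J_0\oplus J_1$. Vary the complex structure on each of these $g$ planes, keeping its orientation. This gives structures $J_t$, with $t$ in a product of $g$ upper half-planes. By (a), the function $\nu_\kappa(t)=\nu(u_\kappa J_tu_\kappa^{-1})$ is continuous for every $\kappa$. Let $U_0\subset V_0$ and $U_1\subset V_1$ be two of the planes. The spaces $\Hom(U_1,U_0)$ span $\Hom(V_1,V_0)$, so it suffices to prove that $\nu_{\kappa+\gamma}=\nu_\kappa$ for all $\kappa$ and all $\gamma\in\Hom(U_1,U_0)$.

Consider the lattice $\Xi=\Hom(U_1,U_0)\cap\Hom(\Lambda_1,\Lambda_0)$. For $\gamma'\in\gamma+\Xi$, the map $u_{\gamma'-\gamma}$ is an automorphism of $(\Lambda,Q)$, so $\nu_{\kappa+\gamma}=\nu_{\kappa+\gamma'}$. Moreover $\nu_{\kappa+\gamma'}(t)=\nu_\kappa(t)$ whenever $\gamma'$ is $J_t$-linear, because $u_{\gamma'}$ then commutes with $J_t$. The points $t$ for which such a $\gamma'$ exists are dense. Indeed, given $t$, choose a $J_t$-linear isomorphism $\varphi:U_{1,\R}\to U_{0,\R}$ and elements $\gamma_n\in\gamma+\Xi$ at bounded distance from $n\varphi$. Transporting the complex structure of $U_1$ to $U_0$ by $\gamma_n$ gives points converging to $t$. The claim follows by continuity.

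We may thus assume that $A=B\times C$, with $L$ pulled back from a non-degenerate bundle on $C$. We can replace $B$ by a power of $\C/\Z[i]$ without changing $\nu$. If $\dim B=1$ this is the first part of Step 1. If $\dim B\geq2$, apply (c) with $W=V_0$, $F=\Q$ and $Q_0$ any polarization of $B$. So we may keep $J_0$ fixed, and it remains to show that $\nu$ does not depend on the rational structure $J_1$. By the first part of Step 1 we may assume that $\dim C\geq2$.

\emph{Step 3: changing $J$ on a four-dimensional subspace.} Let $W\subset V_1$ be non-degenerate of dimension $4$ over $\Q$, and fix a rational structure on its orthogonal complement. We show that $\nu$ takes the same value on all rational structures on $W$ of a given signature. If that signature is definite, this is (c) with $Q_0=\pm Q$.

Suppose that it is $(1,1)$. The complex structures on $W_\R$ preserving $Q$ with this signature form a connected homogeneous space $\mathcal D'$ under $\Sp(W_\R)$, in which the rational ones are dense. They all induce the same orientation. The wedge product is then a rational quadratic form of signature $(3,3)$ on $\bigwedge^2W^*$, and $Q^2<0$. For $J\in\mathcal D'$, the real $(1,1)$-forms orthogonal to $Q$ form a space of signature $(1,2)$. The K\"ahler forms in it make up one half $C_J$ of its positive cone.

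Say that $J$ and $J'$ are \emph{close} if there are $v\in C_J$ and $v'\in C_{J'}$ with
\[
v\cdot v'>\sqrt{v^2\,v'^2}.
\]
This is an open condition on $(J,J')$, and it holds for $J=J'$ by the reverse Cauchy--Schwarz inequality. By connectedness and density, it suffices to prove that $\nu(J)=\nu(J')$ for close rational $J,J'$.

We may choose $v$ and $v'$ rational, and such that $-Q^2/v^2$ and $-Q^2/v'^2$ are not squares in $\Q$. This follows from weak approximation, since a non-degenerate ternary form takes every value over $\Q_p$ for almost all $p$. The span of $Q,v,v'$ has signature $(1,2)$, so its orthogonal complement has signature $(2,1)$. Choose orthogonal real vectors $a,b$ in that complement with $a^2=b^2>0$. Then $\sigma=a+ib$ satisfies $\sigma\wedge\sigma=0$ and $\sigma\wedge\bar\sigma>0$. So it is the holomorphic $2$-form of a complex structure $J''$, for which $Q,v,v'$ have type $(1,1)$. Replacing $J''$ by $-J''$ if necessary, we may assume that $v$ is K\"ahler for $J''$. Then so is $v'$, because $v'^2>0$ and $v\cdot v'>0$.

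For $Q_0=v$, the relation $Q\cdot v=0$ gives $\beta^2=-Q^2/v^2$, so $F$ is a real quadratic field. Hence $\nu(J)=\nu(J'')$ by (c). In the same way $\nu(J'')=\nu(J')$.

\emph{Step 4: conclusion.} Let $J_1$ be rational. Every vector $v\in V_1$ lies in a non-degenerate $\Q(i)$-plane $W$. A symplectic transvection in the direction of $v$ preserves $W$ and fixes $W^\perp$ pointwise. By Step 3, conjugating $J_1$ by it does not change $\nu$. Transvections generate $\Sp(V_1)$, so $\nu$ is constant on the $\Sp(V_1)$-orbits of rational structures.

Finally, decompose $V_1$ into orthogonal $\Q(i)$-lines, and choose a symplectic $\Q$-basis $x_j,y_j$ of each. By Step 3 we may change $J_1$ on one line at a time, keeping the signature, until $J_1x_j=\pm y_j$ for all $j$. Two structures of this form with the same signature are conjugate under $\Sp(V_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (ii) and (iii)}

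Let $E=\C/\Z[i]$. By the normal form for alternating forms over $\Z$, every complex pair has the same lattice invariants and signature as a pair
\begin{equation}\label{std}
\big(E^g,\ \cO(d_1e)\boxtimes\dots\boxtimes\cO(d_ge)\big),\qquad d_j\in\Z .
\end{equation}
The curve $E$ has good reduction everywhere over some number field $K$, so \eqref{std} has a rigidified model over $\cO_K$. Since $j(E)=1728$ is rational, the fibres of this model at all embeddings $\sigma:K\to\C$ are isomorphic to \eqref{std}.

By Proposition~\ref{rigid}, to prove (ii) it suffices to show that $\nu=\log\|\tau\|$ vanishes on \eqref{std}. Lemma~\ref{unit} for $S=\mathrm{Spec}\,\cO_K$ gives $n\geq1$ and $u\in\cO_K^\times$ with $n\nu=\log|\sigma(u)|$ for every $\sigma$. The sum of the right-hand sides is zero by the product formula. Hence $\nu=0$.

For (iii), let $w$ be the ratio of two canonical trivializations. Its values on complex pairs satisfy $(*)$. On the model of \eqref{std} it is a unit of $\cO_K$ all of whose conjugates are equal, so it is $\pm1$. By Proposition~\ref{rigid}, $w=\pm1$ on every complex pair. A pair over a field of characteristic zero descends to a finitely generated subfield, which embeds in $\C$. So $w=\pm1$ at the generic point of an integral base of generic characteristic zero, and hence on the whole base. \qed

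\medskip
Corollary~\ref{sym} follows, since the canonical identification $\Gamma(L)=\Delta(L)^4$ for symmetric rigidified $L$ is an isometry.

\begin{thebibliography}{BGMN}
\bibitem[BGMN]{BGMN} C. Barwick, S. Glasman, A. Mathew, T. Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.
\bibitem[Be]{Be} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986).
\bibitem[De]{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).
\bibitem[EF]{EF} D. Eriksson, G. Freixas i Montplet, \emph{The Deligne--Riemann--Roch isomorphism}, arXiv:2509.05077.
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[GS]{GS} H. Gillet, C. Soul\'e, \emph{An arithmetic Riemann--Roch theorem}, Invent. Math. 110 (1992).
\bibitem[Ko]{Ko} B. K\"ock, \emph{The Grothendieck--Riemann--Roch theorem for group scheme actions}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
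\bibitem[Kou]{Kou} A. Kouvidakis, \emph{Theta line bundles and the determinant of the Hodge bundle}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.
\bibitem[MR]{MR} V. Maillot, D. R\"ossler, \emph{On the determinant bundles of abelian schemes}, Compos. Math. 144 (2008).
\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).
\bibitem[MB1]{MB1} L. Moret-Bailly, \emph{Sur l'\'equation fonctionnelle de la fonction th\^eta de Riemann}, Compos. Math. 75 (1990).
\bibitem[Pol]{Pol} A. Polishchuk, \emph{Determinant bundles for abelian schemes}, Compos. Math. 121 (2000).
\bibitem[Ra]{Ra} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.
\bibitem[Ro]{Ro} D. R\"ossler, \emph{Canonical isomorphisms of determinant line bundles}, arXiv:1904.03685.
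\bibitem[Ta]{Ta} S. Tang, \emph{Canonical key formula for projective abelian schemes}, arXiv:1209.3149.
\bibitem[Th]{Th} R. W. Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. 65 (1987).
\bibitem[TT]{TT} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\end{thebibliography}

\end{document}
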